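\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\n}{{\mathrm n}}
\newcommand{\ap}{{\mathrm{app}}}
\newcommand{\err}{\mathfrak e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title{Refined front position and uniform front selection\\
for spatially periodic lattice Fisher--KPP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $u_t=\Delta_{\Z^d}u+F(x,u)$ on $\Z^d$, $d\ge2$, with a periodic
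Fisher--KPP reaction and nonzero, finitely supported data. We prove that $u$
converges to critical pulsating fronts uniformly on the whole lattice, at the
rate $t^{-1}$ up to a power of $\log t$. In each direction $e$, the front is
located at
\[
 w(e)t-\frac{d+2}{2\alpha_e}\log t+s_\infty(e)
 -\frac{(d+2)\sqrt{2\pi}}{\alpha_e\sigma_e\sqrt t}.
\]
The coefficients $w(e),\alpha_e,\sigma_e$ are explicit in terms of the periodic
principal eigenvalue, and $s_\infty(e)$ is determined by a weighted first moment
of $u$. The first two terms prove a conjecture of Hu and Wang. The last term
extends the Ebert--van Saarloos correction to periodic lattices in several
dimensions. The reaction need not be concave, and its linearization may depend
on every coordinate.
\end{abstract}

\section{Introduction and main results}

We determine the large-time behavior of spatially periodic Fisher--KPP equations
on $\Z^d$, $d\ge2$, with finitely supported initial data. We prove the
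logarithmic delay in every direction, show that each direction selects a single
translate of a critical pulsating front, and compute the first algebraic
correction to its position.

For $u_t=u_{xx}+u-u^2$ on $\R$ with step-like data, Bramson \cite{Bramson}
proved convergence to the critical wave at position $2t-\frac32\log t+x_\infty$.
Analytic proofs, based on a linear Dirichlet problem, are given in
\cite{HNRRShort,NRRSingle}. Ebert and van Saarloos \cite{EvS} predicted the next
term $-3\sqrt{\pi/t}$; see \cite{EvSP} for the formal calculation on $\Z$.
Nolen, Roquejoffre and Ryzhik \cite{NRRRefined} proved the prediction on $\R$.
The following term has order $t^{-1}\log t$. It was predicted by Berestycki,
Brunet and Derrida \cite{BBD} and established by Graham \cite{Graham}.

In homogeneous media on $\R^d$, G\"artner \cite{Gartner} found the logarithmic
delay, and Roquejoffre, Rossi and Roussier-Michon \cite{RRR} proved convergence
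with a direction-dependent shift. Roquejoffre and Zhang \cite{RZ} recently
obtained such a shift, with error $o(1)$, for homogeneous nonlocal equations
with smooth anisotropic kernels. They propose periodic media and lattices as
possible extensions. In continuous periodic media, the front was located up to
$O(1)$ by Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRRPeriodic} on $\R$ and
by Shabani \cite{Shabani} on $\R^d$. Limit laws for one-dimensional periodic
branching Brownian motion are due to Lubetzky, Thornett and Zeitouni \cite{LTZ}.

On homogeneous lattices, the delay was proved by Besse, Faye, Roquejoffre and
Zhang \cite{BFRZ} on $\Z$ and by Hu \cite{Hu} along the axes of $\Z^d$. The work
closest to ours is that of Hu and Wang \cite{HW} on periodic lattices. They prove
the logarithmic upper bound in all directions. Along an axis whose coordinate
does not enter the linearized growth rate, they also prove the lower bound, and
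convergence to a front up to a bounded time-dependent phase. The lower bound in
general is their Conjecture~7.1. We use several of their results, which are
stated in Section~\ref{sec:linear}.

Let $\Gamma=L_1\Z\times\dots\times L_d\Z$ be a period lattice with cell
$\mathcal C$, and write $\Delta f(x)=\sum_{|j|_1=1}(f(x+j)-f(x))$. We study
\begin{equation}\label{eq:main}
 u_t=\Delta u+F(x,u)\quad\text{on }(0,\infty)\times\Z^d,\qquad u(0,\cdot)=u_0.
\end{equation}
Our standing hypotheses are those of \cite{HW}. The datum $u_0:\Z^d\to[0,1]$ is
nonzero and finitely supported. The reaction is $\Gamma$-periodic in $x$, of
class $C^2$ in $s\in[0,1]$, and
\begin{equation}\label{eq:kpp}
\begin{gathered}
 F(x,0)=F(x,1)=0,\qquad a(x):=F_s(x,0)>0,\qquad F_s(x,1)<0,\\
 0<F(x,s)\le a(x)s\quad\text{for }0<s<1.
\end{gathered}
\end{equation}

For $p\in\R^d$, let $H(p)$ be the principal eigenvalue of
$B_p=\ee^{p\cdot x}(\Delta+a)\ee^{-p\cdot x}$ on periodic functions. Let
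$\phi_p,\phi_p^*>0$ be its right and left eigenvectors, with
$\sum_{\mathcal C}\phi_p=\sum_{\mathcal C}\phi_p\phi_p^*=1$. Let $\mathcal I$ be
the Legendre transform of $H$. The spreading speed $w(e)>0$ in the direction
$e\in\mathbb S^{d-1}$ is defined by $\mathcal I(w(e)e)=0$. Put
\[
 p_e=\nabla\mathcal I(w(e)e),\qquad \alpha_e=p_e\cdot e,\qquad
 \mathcal P=\{p_e:e\in\mathbb S^{d-1}\},\qquad \kappa=\frac d2+1.
\]
For a site $x$, let $e=x/|x|$, with any fixed choice if $x=0$. Set $p(x)=p_e$ and
\[
 Z(t,x)=p(x)\cdot x-tH(p(x))+\kappa\log t=\alpha_e(|x|-w(e)t)+\kappa\log t.
\]
We also write $z_\pm=\max\{\pm z,0\}$ and $\Theta(z)=(1+z_+)\ee^{-z_+}$.

\begin{theorem}\label{thm:bounds}
There is $C$ such that, for all large $t$ and all $x$ with $Z=Z(t,x)\le t^{1/11}$,
\begin{equation}\label{eq:bounds}
 C^{-1}\Theta(Z)\le u(t,x)\le C\Theta(Z),\qquad 1-u(t,x)\le C\ee^{Z/C}.
\end{equation}
Consequently, for $0<\theta<1$ and $\rho\ge\sqrt d$, uniformly in
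$e\in\mathbb S^{d-1}$,
\begin{equation}\label{eq:conjecture}
 \sup\{x\cdot e:\ |x-(x\cdot e)e|\le\rho,\ u(t,x)\ge\theta\}
 =w(e)t-\frac{d+2}{2\alpha_e}\log t+O(1).
\end{equation}
\end{theorem}

Formula \eqref{eq:conjecture} proves \cite[Conjecture~7.1]{HW}. To state the
main result, call an entire solution $U(p\cdot x-H(p)t,x)$, with
$p\in\mathcal P$, a \emph{critical pulsating front} if $0<U<1$, $U$ is periodic
in its second variable, $U(-\infty,\cdot)=1$ and $U(+\infty,\cdot)=0$. By
Proposition~\ref{prop:fronts} below, there is exactly one such profile $U_p$ with
\[
 U_p(z,x)\sim z\ee^{-z}\phi_p(x)\quad\text{as }z\to+\infty.
\]
Put $\Sigma_p=\nabla^2H(p)$ and $\sigma_p=(p\cdot\Sigma_pp)^{1/2}$.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $p\in\mathcal P$, the limit
\begin{equation}\label{eq:J}
 J(p)=\lim_{t\to\infty}\sum_{x\in\Z^d}(p\cdot x-tH(p))\,\phi_p^*(x)\,
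 \ee^{p\cdot x-tH(p)}u(t,x)
\end{equation}
exists and is positive. If $0<\delta=|p-p'|\le\frac12$, then
$|J(p)-J(p')|\le C\delta\log^2(1/\delta)$.
\item Define
\begin{equation}\label{eq:constants}
 A(p)=\frac{2|\mathcal C|\,J(p)}{(2\pi)^{d/2}\sigma_p^2\sqrt{\det\Sigma_p}},
 \qquad \beta(p)=\frac{(d+2)\sqrt{2\pi}}{\sigma_p}.
\end{equation}
There are $C,K$ such that, for all $t\ge2$,
\begin{equation}\label{eq:convergence}
 \sup_{x\in\Z^d}\left|u(t,x)-U_{p(x)}\!\left(Z(t,x)-\log A(p(x))
 +\frac{\beta(p(x))}{\sqrt t},\,x\right)\right|\le C\,\frac{(\log t)^K}{t}.
\end{equation}
\end{enumerate}
\end{theorem}

The first argument of $U_{p(x)}$ vanishes at the radius displayed in the
abstract, with $s_\infty(e)=\alpha_e^{-1}\log A(p_e)$ and
$\sigma_e=\sigma_{p_e}$. In particular, the bounded phase in
\cite[Theorem~1.4]{HW} converges. The coefficient $\beta$ depends only on the
linearized equation. We do not optimize $K$ or identify the next term. The
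one-dimensional result \cite{Graham} suggests that the rate in
\eqref{eq:convergence} is optimal up to the value of $K$.

\begin{corollary}\label{cor:arrival}
Fix $0<\theta<1$. Let $T_\theta(x)=\inf\{t\ge0:u(t,x)\ge\theta\}$, put $p=p(x)$
and $\tau=|x|/w(x/|x|)$, and define $z_\theta(x)$ by $U_p(z_\theta(x),x)=\theta$.
As $|x|\to\infty$,
\[
 T_\theta(x)=\tau+\frac1{H(p)}\left(\frac{d+2}2\log\tau-\log A(p)-z_\theta(x)
 +\frac{\beta(p)}{\sqrt\tau}\right)+O\!\left(\frac{(\log\tau)^K}{\tau}\right).
\]
\end{corollary}

\paragraph{The homogeneous case.}
If $a$ is constant, then $H(p)=a+2\sum_i(\cosh p_i-1)$. Along an axis, with
critical speed $c_*$ and decay rate $\lambda_*$, the front is located at
\[
 c_*t-\frac{d+2}{2\lambda_*}\log t+s_\infty
 -\frac{d+2}{\lambda_*^2}\sqrt{\frac{\pi}{t\cosh\lambda_*}}.
\]
Formally setting $d=1$ gives the coefficient predicted in \cite{EvS,EvSP}. To our
knowledge, the existence of $s_\infty$ is new even for homogeneous reactions on
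$\Z^d$, and the $t^{-1/2}$ term has not previously been proved for localized
data in several dimensions or in a periodic medium.

Section~\ref{sec:linear} contains the linear estimates. In
Section~\ref{sec:diffusive}, a reflection argument determines $u$ in the
diffusive zone ahead of the front. Section~\ref{sec:lower} proves
Theorem~\ref{thm:bounds} and constructs $U_p$. Section~\ref{sec:stability} shows
that the tail of a solution controls its phase, and Section~\ref{sec:matching}
completes the proof of Theorem~\ref{thm:main}.

\section{Tilted walks and Bloch wave packets}\label{sec:linear}

We fix notation, state the results taken from \cite{HW}, and construct exact
solutions of the linearized equation. Constants may depend on $d,\Gamma,F,u_0$,
but are uniform in $p\in\mathcal P$. We write $f\prec g$, or $f=O_\prec(g)$, if
$|f|\le C(1+\log t)^Kg$ for some constants $C,K$, where $t\ge2$ is the time
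variable. An estimate containing a decay exponent $N$ holds for every $N$, with
$C,K$ depending on $N$.

Fix $p\in\mathcal P$ and put
\[
 h=H(p),\quad v=\nabla H(p),\quad \Sigma=\Sigma_p,\quad \sigma=\sigma_p,\quad
 \mathbf n=\Sigma p/\sigma^2,\quad \pi_p=\phi_p\phi_p^*.
\]
Then $p\cdot v=h$ and $p\cdot\mathbf n=1$. For a spatial vector $\xi$ and a
frequency $k$, set
\[
 \xi_\n=p\cdot\xi,\quad \xi_\perp=\xi-\xi_\n\mathbf n,\quad
 \xi^\dagger=\xi-2\xi_\n\mathbf n,\qquad
 k_\n=k\cdot\mathbf n,\quad k^\dagger=k-2k_\n p.
\]
Thus $k\cdot\xi=k_\n\xi_\n+k\cdot\xi_\perp$ and
$k^\dagger\cdot\xi=k\cdot\xi^\dagger$. The two reflections preserve
$\|\xi\|^2:=\xi\cdot\Sigma^{-1}\xi$ and $k\cdot\Sigma k$, respectively. At points
$(t,x)$ and $(s,y)$, we always write
\[
 \xi=x-tv,\quad X=\xi/\sqrt t,\quad G=G(X)=\ee^{-\|X\|^2/2},\qquad \eta=y-sv.
\]

Let $Q$ be the Markov generator with jump rates
$\ee^{-p\cdot j}\phi_p(x+j)/\phi_p(x)$, $|j|_1=1$, and let $P_t=\ee^{tQ}$. Its
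adjoint $\widehat Q$ in $\ell^2(\pi_p)$ is also a Markov generator. We have
\begin{equation}\label{eq:conjugation}
 (\Delta+a-\partial_t)(\ee^{-\xi_\n}\phi_pf)=\ee^{-\xi_\n}\phi_p\,(Q-\partial_t)f.
\end{equation}
Put $\mathcal N=au-F(x,u)$, so that $0\le\mathcal N\le Cu^2$. Then
\begin{equation}\label{eq:W}
 W=\ee^{\xi_\n}u/\phi_p,\qquad \mathcal R=\ee^{\xi_\n}\mathcal N/\phi_p
 \qquad\text{satisfy}\qquad W_t=QW-\mathcal R.
\end{equation}
For small complex $k$, let $\Lambda(k)=H(p+k)-h-k\cdot v$ and
\[
 E_k(t,x)=\frac{\phi_{p+k}(x)}{\phi_p(x)}\ee^{-k\cdot\xi+t\Lambda(k)},\qquad
 E_k^*(s,y)=\frac{\phi^*_{p+k}(y)}{\phi^*_p(y)}\ee^{k\cdot\eta-s\Lambda(k)}.
\]
These functions solve $(\partial_t-Q)E_k=0$ and $(\partial_s+\widehat Q)E_k^*=0$.
Differentiation at $k=0$ gives
\begin{equation}\label{eq:correctors}
 (\partial_t-Q)(\xi+\chi)=0,\qquad (\partial_s+\widehat Q)(\eta+\chi^*)=0,
\end{equation}
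with the periodic vector fields $\chi=-\nabla_p\log\phi_p$ and
$\chi^*=\nabla_p\log\phi_p^*$.

The \emph{backward walk} from $(t,x)$ is $(t-r,Y_r)$, where $Y$ has generator $Q$
and $Y_0=x$. Put $\xi^r=Y_r-(t-r)v$. By \eqref{eq:correctors}, $\xi^r+\chi(Y_r)$
is a martingale with bounded jumps and bounded jump rates. If $f$ is bounded and
$f_t=Qf-\mathcal R$, then for stopping times $\tau\le t/2$,
\begin{equation}\label{eq:dynkin}
 f(t,x)=\E f(t-\tau,Y_\tau)-\E\int_0^\tau\mathcal R(t-r,Y_r)\,\dd r.
\end{equation}
The jumps of $\xi_\n+\chi_\n$, weighted by their rates, sum to $-h<0$. Hence at
each site one of them is at most $-c_*$, for a constant $c_*>0$. It follows that
for convex $f\in C^1(\R)$ and $r=\xi_\n+\chi_\n+\mathrm{const}$,
\begin{equation}\label{eq:convex}
 (Q-\partial_t)f(r)\ge c\,[f(r-c_*)-f(r)+c_*f'(r)].
\end{equation}

\begin{proposition}[Hu and Wang \cite{HW}]\label{prop:HW}
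The following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Lemmas 2.5, 2.6 and Proposition 2.7.)} The functions
$H,\phi_p,\phi_p^*$ are analytic in $p$, $H>0$, and $\nabla^2H$ is positive
definite. The map $e\mapsto p_e$ is smooth, $\alpha_e>0$, and
$\mathcal P=\{p:p\cdot\nabla H(p)=H(p)\}$.
\item \textup{(Theorem 1.1 and Section 2.)} For $t\ge2$,
$u\le C\Theta(\xi_\n+\kappa\log t)$ and $\sum_x\pi_pW\le Ct^{-1/2}$. On bounded
time intervals, $u$ decays faster than every exponential in $x$.
\item \textup{(Lemma 3.2.)} Let $M$ be the martingale $\xi_\n+\chi_\n$ along the
backward walk, or $\eta_\n+\chi_\n^*$ along the $\widehat Q$-walk, plus a
constant, with $M_0>0$. The probability that $M$ stays positive up to time $r$
is at most $C(1+M_0)(1+r)^{-1/2}$.
\item \textup{(Lemma 4.9.)} For $\theta_0,\theta\in(0,1)$ there is $S$ such that
$u(s,x)\ge\theta_0$ implies $u(t,x)\ge\theta$ for all $t\ge s+S$.
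\item \textup{(Proposition 5.1 and Theorem 1.3.)} Suppose that an entire solution
with values in $(0,1)$ lies between two positive multiples of $\Theta(\xi_\n)$
and tends uniformly to $1$ as $\xi_\n\to-\infty$. Then it is a critical pulsating
front. A critical profile $U\le C\Theta$ is unique up to translation, satisfies
$\partial_zU<0$, and has the expansion
$U=\ee^{-z}\phi_p\,[A'(z+\chi_\n)+B'+O(\ee^{-\delta z})]$ as $z\to+\infty$, with
$A',\delta>0$. Here the constants may depend on $p$ and $U$.
\end{enumerate}
\end{proposition}

The gradient of $p\cdot\nabla H(p)-H(p)$ is $\Sigma p\ne0$. Thus $\mathcal P$ is
a smooth compact hypersurface with tangent space $(\Sigma p)^\perp$.

\begin{lemma}\label{lem:geometry}
If $|\xi|\le ct$, then $|p(x)-p|\le C|\xi|/t$ and
\[
 Z(t,x)=\xi_\n+\kappa\log t+\tfrac12\|X\|^2+O(\xi_\n^2/t+|\xi|^3/t^2).
\]
\end{lemma}
\begin{proof}
The first bound follows from the smoothness of $e\mapsto p_e$. Let $e=x/|x|$.
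Since $\alpha_e\ge c$, we have $|x/t-w(e)e|\le C|\mathcal I(x/t)|$. Taylor's
formula at $w(e)e$ gives
$Z-\kappa\log t=t\mathcal I(x/t)+O(t\mathcal I(x/t)^2)$. Taylor's formula at $v$
gives $t\mathcal I(x/t)=\xi_\n+\frac12\|X\|^2+O(|\xi|^3/t^2)$.
\end{proof}

Let $\vartheta(\omega)$ be a smooth cutoff that depends only on
$\omega\cdot\Sigma\omega$ and equals $1$ near $0$. Choose its support so small
that, on it, $\phi_{p+\ii\omega}$ and $\phi^*_{p+\ii\omega}$ are analytic and
nonvanishing, and
\begin{equation}\label{eq:support}
 |\Lambda(\ii\omega)+\tfrac12\omega\cdot\Sigma\omega|
 \le\tfrac1{10}\,\omega\cdot\Sigma\omega.
\end{equation}
For a symbol $m(k)$, define
\[
 V[m](t,x)=\frac{\sqrt{\det\Sigma}}{(2\pi)^{d/2}}
 \int_{\R^d}\vartheta(\omega)\,m(\ii\omega)\,E_{\ii\omega}(t,x)\,\dd\omega.
\]
This is a bounded solution of $V_t=QV$, and it is real for all symbols used
below. Let
$\mathcal Ff(X)=(2\pi)^{-d/2}\sqrt{\det\Sigma}\int f(\omega)\ee^{-\ii\omega\cdot X}\dd\omega$,
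and let $\Lambda_3$ be the cubic Taylor term of $\Lambda$. Rescaling $\omega$ gives
\begin{gather}
 V[m](t,x)=t^{-d/2}\mathcal F\bigl[m(\ii\omega/\sqrt t)\,\Psi_{t,x}(\omega)\bigr](X),
 \label{eq:scaling}\\
 \Psi_{t,x}(\omega)=\ee^{-\omega\cdot\Sigma\omega/2}
 \bigl[1+t^{-1/2}(\Lambda_3(\ii\omega)-\ii\omega\cdot\chi(x))\bigr]
 +t^{-1}\Psi'_{t,x}(\omega).\label{eq:edgeworth}
\end{gather}
For $t\ge1$, the functions $\Psi'_{t,x}$ are bounded in the Schwartz space. This
follows from Taylor's formula for $|\omega|\le t^{1/8}$ and from
\eqref{eq:support} elsewhere. Put
\[
 \varrho_N=\frac{1+|\xi|}{t}(1+|X|)^{-N},\qquad
 c_p=\frac{|\mathcal C|}{(2\pi)^{d/2}\sqrt{\det\Sigma}},\qquad
 m_{\log}(k)=(\sigma k_\n)^2\log(\sigma k_\n),
\]
with the principal logarithm. Note that $\varrho_{N+1}\le t^{-1/2}(1+|X|)^{-N}$.

\begin{lemma}\label{lem:packets}
For $t\ge1$, the following estimates hold.
\begin{enumerate}[label=\textup{(\roman*)}]
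\item If $m$ is a homogeneous polynomial of degree $j$, then
\[
 t^{(d+j)/2}V[m]=m(-\nabla)G+O(t^{-1/2}(1+|X|)^{-N}),
\]
and the error is $O(\varrho_N)$ when $j$ is even. If $m$ is smooth and $m(0)=0$,
then $t^{d/2}V[m]=O(\varrho_N)$.
\item For $f$ in a bounded subset of the Schwartz space,
$\mathcal F[m_{\log}(\ii\omega)f]$ and its derivatives are $O((1+|X|)^{-N})$ on
each half-space $X_\n\ge-C$.
\item For $r=t-s\ge1$,
\begin{align}
 P_r(x,y)&=c_p\pi_p(y)V[E_k^*(s,y)](t,x)+O\bigl(\ee^{-cr}(1+|x-y|)^{-N}\bigr)
 \label{eq:bloch}\\
 &=c_p\pi_p(y)r^{-d/2}G\Bigl(\frac{\xi-\eta}{\sqrt r}\Bigr)
 +O\Bigl(r^{-\frac{d+1}2}\Bigl(1+\frac{|\xi-\eta|}{\sqrt r}\Bigr)^{-N}\Bigr).
 \label{eq:llt}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:scaling}--\eqref{eq:edgeworth}. In its last two
assertions, the coefficient of $t^{-1/2}$ is an odd Schwartz function of $X$, and
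is therefore $O(|X|(1+|X|)^{-N})$.

The symbol $m_{\log}$ depends only on $k_\n$ and is holomorphic, with polynomial
growth, for $\operatorname{Re}k_\n>0$. Its Fourier transform is thus a tempered
distribution supported on the half-line $\{-r\mathbf n:r\ge0\}$. When
$X_\n\ge-C$, we have $1+|X+r\mathbf n|\ge c(|X|+r)$. Convolution with a Schwartz
function now gives (ii).

For (iii), use the Bloch formula
\[
 P_r(x,y)=\frac{|\mathcal C|}{(2\pi)^d}\frac{\phi_p(y)}{\phi_p(x)}
 \int\ee^{-\ii\omega\cdot(x-y)}\bigl[\ee^{r(B_{p+\ii\omega}-h)}\bigr]_{x,y}\,\dd\omega,
\]
where the indices are reduced modulo $\Gamma$ and the integral is over the dual
torus. Apart from the simple principal eigenvalue for $\omega$ near $0$, the
spectrum of $B_{p+\ii\omega}-h$ has real part at most $-c$; see
\cite[proof of Lemma~2.8]{HW}. After removing the principal mode with the cutoff
$\vartheta$, the matrix and its $\omega$-derivatives are $O(\ee^{-cr})$.
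Integration by parts gives \eqref{eq:bloch}. Rescaling as in \eqref{eq:scaling}
gives \eqref{eq:llt}.
\end{proof}

\section{The solution in the diffusive zone}\label{sec:diffusive}

The absorption $\mathcal R$ is concentrated near the hyperplane $\xi_\n=0$, and
$W$ is small behind it. We use these facts in a method of images. The underlying
idea, that the nonlinearity acts as a Dirichlet condition, comes from
\cite{HNRRShort,HNRRPeriodic}.

\begin{lemma}\label{lem:localization}
For $t\ge2$ and $z=\xi_\n+\kappa\log t$,
\[
 W\le Ct^{-\kappa}(1+z_+)\exp\Bigl(-cz_--c|X|+\frac{z_+}{8\sqrt t}\Bigr),\qquad
 0\le\mathcal R\le Ct^{-\kappa}\ee^{-c|z|-c|X|}.
\]
\end{lemma}
\begin{proof}
Since $p\cdot\Sigma p>0$, there is a unit vector $\mathbf e\perp\Sigma p$ with
$\mathbf e\cdot\xi\ge c|\xi|-|\xi_\n|$. For a small constant $c_0\le\frac12$,
choose $p'=p+k\in\mathcal P$ with $k=c_0t^{-1/2}\mathbf e+O(c_0^2/t)$. Let $z'$ be
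the value of $z$ for $p'$. Then
\[
 z'-z=k\cdot\xi-t\Lambda(k)\ge c|X|-\frac{|z|}{2\sqrt t}-C.
\]
Put $\delta=\max\{0,z,z'\}-z$, so that $\delta\ge0$ and
$\delta\ge\frac12z_-+\frac12(z'-z)$. Proposition~\ref{prop:HW}(b), applied to $p$
and $p'$, gives
$t^\kappa W\le C\ee^z\Theta(z+\delta)\le C(1+z_+)\ee^{-\delta/2}$. This proves
the first bound. The second follows from $\mathcal R\le CuW\le C\Theta(z)W$.
\end{proof}

Put $\Omega=1+|\eta_\n|+|\eta|/\sqrt s$ and $\eta^*=\eta+\chi^*(y)$. Comparison
with an integral shows that, for $r\ge1$, $N>d$ and any $\xi\in\R^d$,
\begin{equation}\label{eq:slab}
 \sum_{y\in\Z^d}(1+|\eta_\n|)^{-N}(1+|\xi-\eta|/\sqrt r)^{-N}\le Cr^{(d-1)/2}.
\end{equation}

\begin{proposition}\label{prop:reflection}
Let $\gamma\in\{0,\frac12\}$. Let $D$ be bounded and solve $D_t=QD+g$ for
$t\ge2$. Suppose that, for every $N$,
\[
 |D(2,y)|\le C_N(1+|y|)^{-N},\qquad g(s,y)\prec s^{-\kappa-\gamma}\Omega^{-N},
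 \qquad D(t,x)\prec t^{-\kappa-\gamma}\ \text{ when }\xi_\n\le0.
\]
Let $\mu=\pi_pD(2,\cdot)\,\delta_{s=2}+\pi_pg\,\dd s$, a measure on
$[2,\infty)\times\Z^d$. Then, for $\xi_\n\ge0$,
\[
 D=V[m]+O_\prec(t^{-\kappa-\gamma}),\qquad
 m(k)=\begin{cases}
 2c_p\,k_\n\int\eta^*_\n\,\dd\mu&\text{if }\gamma=0,\\
 k_\n\,(\mathbf b\cdot k)&\text{if }\gamma=\frac12,
 \end{cases}
\]
for some vector $\mathbf b$ with $p\cdot\mathbf b=0$ and $|\mathbf b|\le C$.
\end{proposition}
\begin{proof}
Let $t\ge4$ and $\xi_\n\ge0$. Choose a site $\bar x$ such that
$\bar\xi=\bar x-tv$ satisfies $\bar\xi=\xi^\dagger+O(1)$ and $\bar\xi_\n\le0$.
Since $D(t,\bar x)\prec t^{-\kappa-\gamma}$, it suffices to compute
$D(t,x)-D(t,\bar x)$. Write $D(t)=D_1+D_2$, with $D_1=P_{t/2}D(t/2)$ and
$D_2=\int_{t/2}^tP_{t-s}g(s)\,\dd s$.

\emph{Step 1: the recent source.} The function $G$ is invariant under reflection,
and $(\bar\xi-\eta)^\dagger=\xi-\eta+O(1+|\eta_\n|)$. Hence \eqref{eq:llt} gives,
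for $r=t-s\ge1$,
\[
 |P_r(x,y)-P_r(\bar x,y)|\le
 Cr^{-(d+1)/2}(1+|\eta_\n|)^{N+1}(1+|\xi-\eta|/\sqrt r)^{-N}.
\]
By \eqref{eq:slab}, the sum of this against $|g|$ is
$O_\prec(t^{-\kappa-\gamma}r^{-1})$. The sum of $P_r$ itself against $|g|$ is
$O_\prec(t^{-\kappa-\gamma}r^{-1/2})$. For $r\le1$, use
$\|P_rg\|_\infty\le\|g\|_\infty$. Integration in $r$ yields
\begin{equation}\label{eq:D2}
 D_2(x)-D_2(\bar x)\prec t^{-\kappa-\gamma},\qquad
 \|D_2\|_\infty\prec t^{-(d+1)/2-\gamma}.
\end{equation}

\emph{Step 2: the symbol of $D_1$.} By \eqref{eq:bloch},
\[
 D_1=c_pV[m_t](t,\cdot)+O(\ee^{-ct}),\qquad m_t(k)=\int_{s\le t/2}E_k^*\,\dd\mu.
\]
Write $\langle\lambda\rangle$ for any symbol that is
$O_\prec(t^{-\lambda}\ee^{t\omega\cdot\Sigma\omega/3})$ at $k=\ii\omega$ on the
support of $\vartheta$. By \eqref{eq:support},
$V[\langle\lambda\rangle](t,\cdot)\prec t^{-d/2-\lambda}$.

Let $E^{\rm ev}=\exp(k\cdot\eta^*_\perp-\frac s2k\cdot\Sigma k)$, which is
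invariant under $k\mapsto k^\dagger$. Then
\[
 E_k^*=E^{\rm ev}\exp\bigl(k_\n\eta_\n^*+\mathsf q_y(k)+O(s|k|^3)\bigr),
\]
where $\mathsf q_y$ is a quadratic form with periodic coefficients. Taylor's
formula gives
\begin{align*}
 E^{\rm ev}&=1+k\cdot\eta^*_\perp+O(s|k|^2\Omega^2),\\
 E_k^*&=E^{\rm ev}+k_\n\eta^*_\n
 +\bigl[k_\n\eta_\n^*\,k\cdot\eta^*_\perp+\tfrac12(k_\n\eta_\n^*)^2+\mathsf q_y(k)\bigr]
 +O(s|k|^3\Omega^3).
\end{align*}
For $s\le t/2$, by \eqref{eq:support}, these error bounds hold up to a factor
$(1+\sqrt t|\omega|)^C\ee^{3t\omega\cdot\Sigma\omega/10}$. The notation
$\langle\lambda\rangle$ absorbs this factor, and each power of $|k|$ counts as
$t^{-1/2}$. The bracket is $O(\sqrt s|k|^2\Omega^2)$.

By \eqref{eq:slab}, $\sum_y\Omega^3|g(s,y)|\prec s^{-3/2-\gamma}$. Consequently,
$\int_{s\le t/2}s^\lambda\Omega^3\dd|\mu|\prec t^{(\lambda-1/2-\gamma)_+}$, and
$\int_{s>t/2}s^\lambda\Omega^3\dd|\mu|\prec t^{\lambda-1/2-\gamma}$ if
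$\lambda<\frac12+\gamma$. We obtain
\begin{equation}\label{eq:symbol}
\begin{aligned}
 m_t&=m_t^{\rm ev}+\mu_\n k_\n+\mathsf q(k)+\langle1+\gamma\rangle,\\
 m_t^{\rm ev}&:=\int_{s\le t/2}E^{\rm ev}\,\dd\mu
 =\mu_0+k\cdot\mu_\perp+\langle\tfrac12+\gamma\rangle.
\end{aligned}
\end{equation}
Here $\mu_0=\int\dd\mu$ and $\mu_\n=\int\eta_\n^*\dd\mu$. If $\gamma=\frac12$,
then $\mu_\perp=\int\eta_\perp^*\dd\mu$, and the quadratic form $\mathsf q$ is the
integral of the bracket. If $\gamma=0$, we set $\mu_\perp=0$ and $\mathsf q=0$,
since the corresponding terms are absorbed by the remainders.

\emph{Step 3: vanishing moments.} By \eqref{eq:D2} and \eqref{eq:symbol},
$D=c_p\mu_0t^{-d/2}G+O_\prec(t^{-(d+1)/2})$ at every site. The hypothesis on
$\{\xi_\n\le0\}$ forces $\mu_0=0$. If $\gamma=\frac12$, we then have
\[
 D=-c_pt^{-(d+1)/2}(\mu_\n\mathbf n+\mu_\perp)\cdot\nabla G+O_\prec(t^{-\kappa}).
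\]
The same hypothesis forces $\mu_\n\mathbf n+\mu_\perp=0$, so $\mu_\n=0$ and
$\mu_\perp=0$. In both cases, $m_t=\langle\frac12+\gamma\rangle$.

\emph{Step 4: reflection.} Up to errors
$O((|\omega|+t|\omega|^3)\ee^{-2t\omega\cdot\Sigma\omega/5})$, the values
$E_{\ii\omega}(t,\bar x)$ and $E_{\ii\omega^\dagger}(t,x)$ both equal
$\exp(-\ii\omega\cdot\xi^\dagger-\frac t2\omega\cdot\Sigma\omega)$. Since
$m_t=\langle\frac12+\gamma\rangle$, the substitution $\omega\mapsto\omega^\dagger$
gives
\[
 D_1(x)-D_1(\bar x)=c_pV[m_t(k)-m_t(k^\dagger)](t,x)+O_\prec(t^{-\kappa-\gamma}).
\]
By \eqref{eq:symbol}, this symbol equals
$2\mu_\n k_\n+\mathsf q(k)-\mathsf q(k^\dagger)+\langle1+\gamma\rangle$. A quadratic
form that is odd under reflection has the form $k_\n(\mathbf b\cdot k)$ with
$p\cdot\mathbf b=0$. Together with \eqref{eq:D2}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
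By \eqref{eq:W} and \eqref{eq:correctors}, the moment
$J_t(p)=\sum_x\pi_p(\xi_\n+\chi_\n^*)W$ satisfies
\begin{equation}\label{eq:moment}
 \partial_tJ_t(p)=-\sum_x\bigl(p\cdot x-tH(p)+\chi_\n^*\bigr)
 \phi_p^*\,\ee^{p\cdot x-tH(p)}\mathcal N.
\end{equation}
By Lemma~\ref{lem:localization} and \eqref{eq:slab}, the right side is
$O(t^{-3/2}\log t)$. Thus $J_t$ converges at the rate $t^{-1/2}\log t$. Since
$\sum\pi_pW\to0$, its limit is \eqref{eq:J}.

Differentiating a summand in \eqref{eq:moment} with respect to $p$ gives at most
$C(1+|\xi|)(1+|\xi_\n|)\mathcal R$. Hence $|\nabla_pJ_t|\le C\log^2t$ on
$\mathcal P$. Taking $t=|p-p'|^{-2}$ proves the modulus of continuity.

For positivity, fix $y_0$ with $u_0(y_0)>0$, and let $\widehat Y$ be the
$\widehat Q$-walk from $y_0$. For $f\ge0$, the Feynman--Kac formula for
\eqref{eq:W} gives
\[
 \sum_x\pi_p f\,W(t,x)\ge\pi_p(y_0)W(0,y_0)\,
 \E\Bigl[f(\widehat Y_t)\exp\Bigl(-\int_0^t\frac{\mathcal N}{u}(s,\widehat Y_s)\,\dd s\Bigr)\Bigr].
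\]
Let $M$ be the martingale $\eta_\n^*+\mathrm{const}$ with $M_0=1$, and let $\tau$
be its exit time from $(0,\infty)$. Before $\tau$ we have $\eta_\n\ge-C$. Since
$\kappa\ge2$, Proposition~\ref{prop:HW}(b) then gives
$\mathcal N/u\le Cu\le C(1+s)^{-3/2}$. The exponential is therefore bounded below
on $\{\tau>t\}$. Optional stopping gives $\E[M_t;\tau>t]\ge1$. Hence
$\sum\pi_p(\xi_\n+C)_+W\ge c$ for all $t$. Finally, $\sum\pi_pW\to0$, and
$\sum\pi_p(\xi_\n)_-W\prec t^{-3/2}$ by Lemma~\ref{lem:localization}. Thus
$J(p)\ge c$.
\end{proof}

Lemma~\ref{lem:localization} allows us to apply
Proposition~\ref{prop:reflection} to $D=W$ with $\gamma=0$. By
\eqref{eq:moment}, $\int\eta_\n^*\dd\mu=J(p)$. Since $A=A(p)=2c_pJ(p)/\sigma^2$,
Lemma~\ref{lem:packets}(i) gives
\begin{equation}\label{eq:dipole}
 W=V[A\sigma^2k_\n]+O_\prec(t^{-\kappa})=t^{-\kappa}\bigl(A\xi_\n G+O_\prec(1)\bigr)
 \qquad\text{for }\xi_\n\ge0.
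\end{equation}

\section{The logarithmic lower bound and critical fronts}\label{sec:lower}

We carry \eqref{eq:dipole} back to the front by stopping the backward walk. The
critical fronts are then obtained as local limits of $u$, as in
\cite{HNRRPeriodic} and \cite[Section~5]{HW}.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
The upper bound on $u$ is Proposition~\ref{prop:HW}(b) with $p=p(x)$.

\emph{Step 1: ahead of the front.} Let $t$ be large, $p=p(x)$ and
$\ell=t^{1/10}$. Along the backward walk, put
$M_r=\xi_\n^r+\chi_\n(Y_r)+\kappa\log t$, so that $M_0=Z+O(1)$. Suppose that
$1\le M_0\le\ell/2$. Since $\xi^0$ is parallel to $e$, we have $|\xi^0|\le C\ell$.
Let $\tau$ be the minimum of $\ell^3$ and the exit time of $M$ from $(0,\ell)$.
Optional stopping and Proposition~\ref{prop:HW}(c) give
\[
 M_0\le(\ell+C)\bigl(\PP(M_\tau\ge\ell)+CM_0\ell^{-3/2}\bigr),
\]
so $\PP(M_\tau\ge\ell)\ge3M_0/(4\ell)$. Outside an event of probability at most
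$\ee^{-\ell}$, the walk makes at most $\ell^4$ jumps before $\tau$, and then
$|\xi^\tau|\le C\ell^4=o(\sqrt t)$. By \eqref{eq:dipole},
$t^\kappa\E W(t-\tau,Y_\tau)\ge AM_0/4$.

Before $\tau$, Lemma~\ref{lem:localization} gives
$t^\kappa\mathcal R\le C\ee^{-cM_r}$. Inequality \eqref{eq:convex} with
$f(r)=\ee^{-cr}$ gives $\E\int_0^\tau\ee^{-cM_r}\dd r\le C\E\ee^{-cM_\tau}\le C$.
By \eqref{eq:dynkin}, $t^\kappa W(t,x)\ge AM_0/4-C$. Hence there are $C_0,t_1$
such that
\[
 u\ge cZ\ee^{-Z}\qquad\text{for }t\ge t_1,\quad C_0\le Z\le t^{1/11}.
\]

\emph{Step 2: behind the front.} Increase $t_1$ so that
$-C\le\partial_tZ\le-c$ for $t\ge t_1$. For all but finitely many $x$, there is
$s>t_1$ with $Z(s,x)=C_0$, and then $u(s,x)\ge c$. At the other sites, $u\to1$ by
Proposition~\ref{prop:HW}(d). That statement and $u_t\ge-2du$ show that, for
large $t$, $u\ge c$ on $\{Z\le C_0\}$. They also show that $u\ge\theta$ on
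$\{Z\le-C_\theta\}$ for large $t$, for each $\theta<1$.

Choose $\theta<1$ and $\nu>0$ with $F(x,s)\ge\nu(1-s)$ on $[\theta,1]$. Suppose
that $Z(t,x)=-r$ with $r$ large; necessarily $r\le Ct$. For a small constant $c$,
we have $Z\le-C_\theta$ throughout the cylinder $t-cr\le s\le t$,
$|y-x|_\infty\le cr$. Indeed, if $|x|\le c_1t$ with $c_1$ small, then
$Z\le-c_2t$ there. Otherwise $Z$ is uniformly Lipschitz on the cylinder. Thus
$1-u$ is a subsolution of $f_s=\Delta f-\nu f$ there. Choose $\lambda>0$ with
$2(\cosh\lambda-1)\le\nu$. Comparison with
\[
 \ee^{-\nu(s-t+cr)}+2\ee^{-\lambda(cr-1)}\sum_i\cosh\lambda(y_i-x_i)
\]
gives $1-u(t,x)\le C\ee^{-r/C}$. This completes \eqref{eq:bounds}.

For \eqref{eq:conjecture}, round $(w(e)t-\kappa\alpha_e^{-1}\log t-C')e$ to a
site $x$. By Lemma~\ref{lem:geometry} with $p=p_e$,
$Z(t,x)=-\alpha_eC'+O(1)$. Thus $u(t,x)\ge\theta$ if $C'$ is large. The opposite
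inequality follows from Proposition~\ref{prop:HW}(b).
\end{proof}

\begin{proposition}\label{prop:fronts}
For every $p\in\mathcal P$, there is a unique critical profile $U_p$ with
$U_p\sim z\ee^{-z}\phi_p$ at $+\infty$. There are a bounded function $b(p)$ and
$\delta_0>0$ such that, uniformly in $p$,
\begin{gather}
 C^{-1}\Theta(z)\le U_p\le C\Theta(z),\qquad 1-U_p\le C\ee^{z/C},\label{eq:Ubounds}\\
 U_p=\ee^{-z}\phi_p\,\bigl(z+\chi_\n+b(p)+O(\ee^{-\delta_0z})\bigr)
 \quad\text{for }z\ge0,\label{eq:tail}\\
 0<-\partial_zU_p\le CU_p,\qquad
 -\partial_zU_p\ge c_MU_p\quad\text{for }z\ge-M,\ \text{for each }M.\label{eq:slope}
\end{gather}
\end{proposition}
\begin{proof}
Choose $x_j\in\Gamma$ within bounded distance of $(j-\kappa h^{-1}\log j)v$. By
Lemma~\ref{lem:geometry}, $Z(j+s,x_j+y)=p\cdot y-hs+z_j+o(1)$ locally uniformly,
with $|z_j|\le C$. Since $u_t$ and $u_{tt}$ are bounded, a subsequence of
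$u(j+s,x_j+y)$ converges to an entire solution. The limit inherits
\eqref{eq:bounds}, and it is less than $1$ by the strong maximum principle.
Proposition~\ref{prop:HW}(e) shows that it is a critical front, with
$c\le A'\le C$. A bounded translation gives $U_p$ and \eqref{eq:Ubounds}.
Uniqueness also follows from Proposition~\ref{prop:HW}(e).

We check that the remainder in \eqref{eq:tail} is uniform in $p$. In
\cite[Lemmas~6.1--6.3]{HW}, this remainder is given by the inverse Laplace
integral of $\mathcal M_p(\lambda)^{-1}\widehat g(\lambda)$ on a line
$\operatorname{Re}\lambda=-\delta$, where
\[
 \mathcal M_p(\lambda)=B_{p-\lambda p/|p|}-h(1-\lambda/|p|)I.
\]
Here $\widehat g$ is the Laplace transform of the weighted nonlinear term. It is
$O((1+|\operatorname{Im}\lambda|)^{-2})$, with a constant controlled by
\eqref{eq:Ubounds}. For large $|\operatorname{Im}\lambda|$, the inverse of
$\mathcal M_p$ is $O(|\lambda|^{-1})$ uniformly in $p$. For each $p$, those lemmas
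give $\delta>0$ such that the only zero of $\det\mathcal M_p$ in
$|\operatorname{Re}\lambda|\le\delta$ is a double zero at $0$. By Rouch\'e's
theorem, the same $\delta$ works for all nearby $p\in\mathcal P$, with a common
bound for the inverse on the line. Compactness of $\mathcal P$ gives uniformity.
The bound on $b$ then follows from \eqref{eq:Ubounds}.

The equation gives $|\partial_zU_p|\le CU_p$. Inserting \eqref{eq:tail} into it
shows that $-\partial_zU_p/U_p\to1$ uniformly as $z\to+\infty$. The time
derivative $\psi=-h\partial_zU_p>0$ solves the linearized equation, so
$\psi_t\ge-C\psi$ at each site. Since $z$ decreases in time, this propagates the
lower bound on $\psi$ from large $z$ to $z\ge-M$.
\end{proof}

\section{Local stability of critical fronts}\label{sec:stability}

We show that a relative error at distance $\ell$ ahead of the front controls the
error at the front, after a time polynomial in $\ell$. Our barriers are those of
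Fife and McLeod \cite{FM}, with an additional convex term that makes their shift
decay. In this section, $z=p\cdot x-ht+z_0$ for an arbitrary constant $z_0$.

\begin{lemma}\label{lem:stability}
For every $C_0$ there are $L,C,\ell_0$ with the following property. Let
$\ell\ge\ell_0$, $\varepsilon\ge0$ and
$\mathcal Q=\{t_0-\ell^L\le t\le t_0,\ |x-x_0|_\infty\le\ell^L\}$. Let
$\tilde u$ be a $[0,1]$-valued solution of the equation in \eqref{eq:main} such
that, on $\mathcal Q$,
\begin{align}
 C_0^{-1}\Theta(z)\le\tilde u\le C_0\Theta(z),\quad
 1-\tilde u&\le C_0\ee^{z/C_0}&&\text{where }z\le2\ell,\label{eq:rough}\\
 |\tilde u/U_p(z,x)-1|&\le\varepsilon&&\text{where }\ell\le z\le2\ell.\label{eq:fine}
\end{align}
If $z(t_0,x_0)\le\ell$, then $|\tilde u/U_p(z,x)-1|\le C\varepsilon+\ee^{-\ell}$
at $(t_0,x_0)$.
\end{lemma}
\begin{proof}
Write $U(z)=U_p(z,x)$. By \eqref{eq:rough}, we may assume
$\varepsilon\le\frac12$. By \eqref{eq:slope}, there is
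$0\le\varepsilon'\le C\varepsilon$ with
$U(z+\varepsilon')\le\tilde u\le U(z-\varepsilon')$ where $\ell\le z\le2\ell$.

\emph{Step 1: choice of constants.} Extend $F$ affinely to $s>1$ as a $C^1$
function, and let $L_F=\sup|F_s|$. Choose $0<q_0\le\frac14$ and $\nu>0$ with
$F_s\le-\nu$ on $[1-2q_0,\infty)$. By \eqref{eq:Ubounds} and \eqref{eq:rough},
there is $\zeta_0\ge1$ such that
\begin{equation}\label{eq:initial}
 (1-q_0/4)U(z+\zeta_0)\le\tilde u\le(1+q_0/4)U(z-\zeta_0)\qquad\text{where }z\le2\ell.
\end{equation}
By \eqref{eq:slope}, $|U'|\ge c_1U$ wherever $U\le1-q_0$. Put
$C_1=4(L_F+\nu)/(\nu c_1)$. Below, $S$ denotes $U(z\mp\zeta)$ with
$0\le\zeta\le\varepsilon'+\zeta_0+C_1$. Choose $M$ such that every such $S$
exceeds $1-q_0$ for $z\le-M$. For an integer $n\ge3$, define
\[
 r=z+\chi_\n+\|\chi_\n\|_\infty+M+1,\qquad \Xi=\ee^{-z}\phi_p\,r_+^n.
\]
For $s\ge0$, one has $(1-s)_+^n-1+ns\ge(n-1)\min\{s,1\}^2$. With
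\eqref{eq:conjugation} and \eqref{eq:convex}, this gives
\[
 (\Delta+a-\partial_t)\Xi\ge c(n-1)(1+r_+)^{-2}\,\Xi.
\]
Let $C_2$ satisfy $F_s(x,s)\ge a-C_2s/2$ for $s\ge0$. We have
$S\le C(1+r_+)^{-2}$ with $C$ independent of $n$, and $r\ge1$ for $z\ge-M$. We can
therefore fix $n$ and $c_2>0$ such that
\begin{equation}\label{eq:gain}
 (\Delta+a-C_2S-\partial_t)\Xi\ge(1+r_+)^{-2}\,\Xi\ge c_2S\,\mathbf 1_{\{z\ge-M\}}.
\end{equation}
Set $L=n+5$. From now on, $\ell$ is large compared with all these constants.

\emph{Step 2: barriers.} Let $s=t-t_0+\ell^{n+4}\in[0,\ell^{n+4}]$,
$f_1=\ee^{-\nu s/2}$ and $f_2=\exp(-s/\ell^{n+2})\ge f_1$. Define
\begin{gather*}
 q=\tfrac12q_0f_1+\ell^{-n-1}f_2,\qquad
 \zeta=\varepsilon'+(\zeta_0+C_1)f_2-C_1f_1,\\
 u^\pm=(1\pm q)S\mp\ell^{-n}f_2\,\Xi,\qquad S=U(z\mp\zeta).
\end{gather*}
Then $q\le q_0$, $q'\ge-\nu q/2$, $\zeta\ge\varepsilon'+\zeta_0f_2$, and
\begin{equation}\label{eq:small}
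 \ell^{-n}f_2\,\Xi\le C\ell^{-1}f_2S\qquad\text{for }z\le2\ell.
\end{equation}
In particular, $0\le u^\pm\le2S$ there. Using $F\ge0$ on $[0,1]$, $f_2'\le0$, the
mean value theorem and \eqref{eq:gain}, we obtain
\[
 \pm\bigl(u^\pm_t-\Delta u^\pm-F(x,u^\pm)\bigr)\ge
 q'S-qSF_s(x,S')+(1\pm q)\zeta'|U'(z\mp\zeta)|
 +c_2\ell^{-n}f_2S\,\mathbf 1_{\{z\ge-M\}},
\]
where $S'$ lies between $S$ and $(1\pm q)S$. If $S>1-q_0$, the right side is at
least
\[
 S\bigl(\nu q/2-C\ell^{-n-2}f_2\bigr)\ge0.
\]
If $S\le1-q_0$, then $z\ge-M$, and it is at least
\[
 Sf_1\bigl(\tfrac14\nu c_1C_1-(L_F+\nu)q_0\bigr)
 +Sf_2\bigl(c_2\ell^{-n}-C\ell^{-n-1}\bigr)\ge0.
\]
Thus $u^+$ is a supersolution and $u^-$ is a subsolution where $z\le2\ell$.

\emph{Step 3: comparison.} At $s=0$, \eqref{eq:initial} and \eqref{eq:small} give
$u^-\le\tilde u\le u^+$. The same order holds at all times where
$\ell\le z\le2\ell$. Indeed, the extra shift $\zeta_0f_2$ changes $\log U$ there
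by at least $cf_2$, which dominates the relative error in \eqref{eq:small}.

Let $P=(\pm(\tilde u-u^\pm))_+$ where $z\le2\ell$, and $P=0$ elsewhere. Then
$0\le P\le2$, $P=0$ at $s=0$, and $P_t\le\Delta P+L_FP$ for almost every time at
the interior sites of $\mathcal Q$. Comparison with
$C\ee^{Cs-\ell^L}\sum_i\cosh(x_i-x_{0,i})$ gives $P(t_0,x_0)\le\ee^{-\ell^2}$. At
$(t_0,x_0)$ we have $f_2=\ee^{-\ell^2}$, so
$u^\pm=U(z)(1+O(\varepsilon+\ee^{-\ell^2}))$. Since $U(z)\ge c\ee^{-\ell}$, the
lemma follows.
\end{proof}

\begin{lemma}\label{lem:b}
If $0<\delta=|p-p'|\le\frac12$, then $|b(p)-b(p')|\le C\delta\log^K(1/\delta)$.
\end{lemma}
\begin{proof}
We may take $\delta$ small. Put $\ell=\log^4(1/\delta)$, $z_0=\sqrt\ell$,
$(t_0,x_0)=(0,0)$ and $\tilde u=U_{p'}(p'\cdot x-H(p')t+z_0,x)$. The first
argument of $U_{p'}$ is $z+O(\delta\ell^L)$ on $\mathcal Q$, so \eqref{eq:rough}
holds. For $z\ge\sqrt\ell$, \eqref{eq:tail} gives
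\[
 \frac{\tilde u}{U_p(z,x)}-1=\frac{b(p')-b(p)}{z+\chi_\n+b(p)}+O(\delta\ell^L).
\]
Use this identity both in \eqref{eq:fine} and at $(0,0)$.
Lemma~\ref{lem:stability} yields
$|b(p')-b(p)|/\sqrt\ell\le C|b(p')-b(p)|/\ell+C\delta\ell^L$. The first term on
the right can be absorbed.
\end{proof}

\section{The limiting shift and the algebraic correction}\label{sec:matching}

We match the tail of $U_p$ to an exact solution of the linearized equation,
following the scheme of \cite{EvS,NRRRefined}. The singular symbol $m_{\log}$ is
suggested by the one-dimensional Laplace transform calculations in
\cite{BBD,Brunet}. Set
\[
 \widetilde Z=Z-\log A(p(x))+\beta(p(x))t^{-1/2},\qquad
 u^\ap=U_{p(x)}(\widetilde Z,x),\qquad W^\ap=\ee^{\xi_\n}u^\ap/\phi_p,
\]
and define the relative error
\[
 \err(t)=\sup\bigl\{|u(t,x)/u^\ap(t,x)-1|:\ |Z(t,x)|\le\log^5t\bigr\}.
\]
It is bounded for large $t$, by \eqref{eq:bounds} and \eqref{eq:Ubounds}.

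\subsection{The outer solution}

Write $A,\beta,b$ for their values at $p$. Let $\mathsf g$ be a standard normal
variable, and put $l_0=-\E[\mathsf g^2\log|\mathsf g|]$. For a bounded vector
$\mathbf b$ with $p\cdot\mathbf b=0$, define $V_{\mathbf b}=V[m]$, where
\begin{equation}\label{eq:outer}
\begin{gathered}
 m(k)=A\bigl[p\cdot\nabla\Lambda(k)+\tfrac12k\cdot\Sigma k
 +2\kappa\,m_{\log}(k)+c_0\sigma^2k_\n^2\bigr]+k_\n(\mathbf b\cdot k),\\
 c_0=2\kappa l_0-d/2-b+\log A.
\end{gathered}
\end{equation}
The four terms in the bracket will reproduce the linear prefactor of the tail,
the curvature of the front, the logarithmic delay and the constant term.

\begin{lemma}\label{lem:matching}
There is a function $\delta(t)=(c'+c''\log t)t^{-1/2}$, with bounded coefficients
depending on $p$, such that the following hold for large $t$ and
$\frac12\log^2t\le\xi_\n\le\log^7t$.
\begin{enumerate}[label=\textup{(\roman*)}]
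\item If $|X|\le\log^2t$, then $t^\kappa W^\ap$ lies between two positive
multiples of $(\xi_\n+\|X\|^2)G$, and
\[
 t^\kappa(W^\ap-V_{\mathbf b})=\delta(t)+O_\prec((1+|\xi|)/t).
\]
\item If $|X|\ge\log^2t$, then $t^\kappa(W+|V_{\mathbf b}|)\prec\varrho_N$.
\end{enumerate}
In particular, for $\frac12\log^2t\le\xi_\n\le2\log^2t$,
\begin{equation}\label{eq:boundary}
 t^\kappa(W-V_{\mathbf b})=\delta(t)+O(\err(t)\log^2t)+O_\prec((1+|\xi|)/t).
\end{equation}
\end{lemma}
\begin{proof}
Write $\approx$ for equality up to $O_\prec(\varrho_N)$, and note that
$X_\n\prec t^{-1/2}$. Integrate by parts in $\omega$, using
\[
 p\cdot\nabla_kE_k=\bigl(-\xi_\n+t\,p\cdot\nabla\Lambda(k)
 +p\cdot\nabla_k\log\phi_{p+k}(x)\bigr)E_k.
\]
The term containing $\nabla\vartheta$ is $O(\ee^{-ct}(1+|X|)^{-N})$. The last term
in parentheses is $-\chi_\n(x)$ plus a smooth symbol vanishing at $0$.
Lemma~\ref{lem:packets}(i) now gives
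\begin{align*}
 t^\kappa V[p\cdot\nabla\Lambda]&\approx(\xi_\n+\chi_\n)G,&
 t^\kappa V[\tfrac12k\cdot\Sigma k]&\approx\tfrac12(\|X\|^2-d)G,\\
 t^\kappa V[\sigma^2k_\n^2]&\approx-G,&
 t^\kappa V[k_\n(\mathbf b\cdot k)]&\approx0.
\end{align*}
For the last relation, observe that
$(\mathbf n\cdot\nabla)(\mathbf b\cdot\nabla)G=O(|X_\n||X|G)$, since
$p\cdot\mathbf b=0$.

For the singular symbol, let
$\mathcal L=\mathcal F[m_{\log}(\ii\omega)\ee^{-\omega\cdot\Sigma\omega/2}]$. Under
this Gaussian weight, $\sigma\,\omega\cdot\mathbf n$ is standard normal and
independent of $\omega\cdot X_\perp$. Hence
$\mathcal L(X)=G(X_\perp)\varphi(X_\n)$, where
\[
 \varphi(s)=-\E\bigl[\mathsf g^2\log(\ii\mathsf g)\ee^{-\ii\mathsf gs/\sigma}\bigr],
 \qquad \varphi(0)=l_0,\qquad
 \varphi'(0)=-\frac{\pi}{2\sigma}\E|\mathsf g|^3=-\frac{\sqrt{2\pi}}{\sigma}.
\]
We have $t\,m_{\log}(k/\sqrt t)=m_{\log}(k)-\frac12\sigma^2k_\n^2\log t$. Thus
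\eqref{eq:scaling}, \eqref{eq:edgeworth} and Lemma~\ref{lem:packets}(ii) give
\begin{align*}
 t^\kappa V[m_{\log}]&\approx\tfrac12G\log t+\mathcal L
 +t^{-1/2}\bigl(\chi\cdot\nabla\mathcal L+\Lambda_3(-\nabla)\mathcal L\bigr)\\
 &\approx G\Bigl[\tfrac12\log t+l_0
 -\frac{\sqrt{2\pi}}{\sigma\sqrt t}(\xi_\n+\chi_\n)+\frac{l_1}{\sqrt t}\Bigr],
\end{align*}
where $l_1=(\Lambda_3(-\nabla)\mathcal L)(0)$ and we used
$\nabla\mathcal L(0)=\varphi'(0)p$. Put
\[
 \Upsilon=\xi_\n+\chi_\n+\tfrac12\|X\|^2+\kappa\log t+b-\log A.
\]
Since $\beta=2\kappa\sqrt{2\pi}/\sigma$, adding the terms in \eqref{eq:outer} gives
\begin{equation}\label{eq:outer-expansion}
 t^\kappa V_{\mathbf b}\approx
 AG\bigl[\Upsilon-\beta t^{-1/2}(\xi_\n+\chi_\n)+2\kappa l_1t^{-1/2}\bigr].
\end{equation}
This and Lemma~\ref{lem:localization} prove (ii).

Now let $|X|\le\log^2t$. By Lemmas~\ref{lem:geometry} and~\ref{lem:b} and
Theorem~\ref{thm:main}(i), replacing $p(x)$ by $p$ in $A,\beta,b,\phi_p,\chi_\n$
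costs $O_\prec((1+|\xi|)/t)$. With the same error,
$\widetilde Z=\xi_\n+\kappa\log t+\frac12\|X\|^2-\log A+\beta t^{-1/2}$. The
remainder in \eqref{eq:tail} is smaller than any power of $t$. Therefore
\[
 t^\kappa W^\ap=AG\,(1-\beta t^{-1/2})(\Upsilon+\beta t^{-1/2})
 \bigl(1+O_\prec((1+|\xi|)/t)\bigr).
\]
This proves the first assertion in (i). Subtracting \eqref{eq:outer-expansion}
leaves
\[
 AGt^{-1/2}\Bigl[\beta\bigl(1-\tfrac12\|X\|^2-\kappa\log t-b+\log A\bigr)
 -2\kappa l_1\Bigr]+O_\prec((1+|\xi|)/t).
\]
Let $\delta(t)$ be the value of the explicit term at $X=0$. Setting $X=0$ costs
$O_\prec(t^{-1/2}|X|)=O_\prec(|\xi|/t)$, which proves (i).

It remains to prove \eqref{eq:boundary}. If $|X|\le\log^2t$, then
$|Z|\le C\log^4t$ and $t^\kappa W^\ap\le C\log^2t$, so we use (i) and the
definition of $\err$. Otherwise $\delta(t)\prec|\xi|/t$, and we use (ii).
\end{proof}

\subsection{Convergence at the front}

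\begin{lemma}\label{lem:contraction}
Let $\gamma\in\{0,\frac12\}$. Suppose that there are uniformly bounded vectors
$\mathbf b=\mathbf b(p)\perp p$ such that
\begin{equation}\label{eq:outer-error}
 W-V_{\mathbf b}\prec t^{-\kappa-\gamma}\qquad\text{for }\xi_\n\ge\log^2t,\quad p\in\mathcal P.
\end{equation}
Then $\err(t)\prec t^{-1/2-\gamma}$.
\end{lemma}
\begin{proof}
Let $t_0$ be large and $|Z(t_0,x_0)|\le\log^5t_0$. Put $p=p(x_0)$,
$\ell=\log^6t_0$ and $\bar\err=\sup_{[t_0/3,t_0]}\err$. We apply
Lemma~\ref{lem:stability} to $u$ with
\[
 z=p\cdot x-ht+\kappa\log t_0-\log A+\beta t_0^{-1/2},
\]
which equals $\widetilde Z$ at $(t_0,x_0)$. On $\mathcal Q$ we have
$|\xi|\prec1$. Hence $|p(x)-p|\prec t_0^{-1}$ and
$\widetilde Z-z\prec t_0^{-1}$. Theorem~\ref{thm:bounds} gives \eqref{eq:rough}
for large $t_0$, with $C_0$ independent of $L$.

To verify \eqref{eq:fine}, let $(t,x)\in\mathcal Q$ with $\ell\le z\le2\ell$. Run
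the backward walk until $\xi_\n^r\le\log^2t$ or $r=t/2$, and call this time
$\tau$. Proposition~\ref{prop:HW}(c) gives $\PP(\tau\ge r)\prec(1+r)^{-1/2}$.
Hence $\E\tau\prec\sqrt t$. For $\lambda\ge1$, Chebyshev's inequality for the
martingale $\xi^r+\chi(Y_r)$ gives
\[
 \PP(|\xi^\tau-\xi^0|>\lambda)\le\PP(\tau>\lambda^2)
 +C\lambda^{-2}\bigl(1+\E\min\{\tau,\lambda^2\}\bigr)\prec\lambda^{-1}.
\]
This probability is also at most $Ct\lambda^{-2}$. Integration in $\lambda$ gives
$\E|\xi^\tau|\prec1$.

Apply \eqref{eq:dynkin} to $D=W-V_{\mathbf b}$. Before $\tau$,
$\mathcal R\le C\ee^{-c\log^2t}$, so the integral term is negligible. If
$\xi_\n^\tau\le\log^2t$, then \eqref{eq:boundary} applies at $(t-\tau,Y_\tau)$.
Since the derivative of $s^{-\kappa}\delta(s)$ is $O_\prec(s^{-\kappa-3/2})$, it
gives
\[
 t^\kappa D(t-\tau,Y_\tau)=\delta(t)+O(\bar\err\log^2t)
 +O_\prec\bigl(t^{-3/2}\tau+(1+|\xi^\tau|)/t\bigr).
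\]
The complementary event has probability $O_\prec(t^{-1/2})$. On it,
\eqref{eq:outer-error} gives $t^\kappa D(t/2,Y_\tau)-\delta(t)\prec t^{-\gamma}$.
Taking expectations, we find
\[
 t^\kappa D(t,x)=\delta(t)+O(\bar\err\log^2t)+O_\prec(t^{-1/2-\gamma}).
\]

Subtract the identity in Lemma~\ref{lem:matching}(i), which cancels $\delta(t)$,
and divide by $t^\kappa W^\ap\ge c\ell$. Moreover,
$u^\ap=U_p(z,x)(1+O_\prec(t^{-1}))$ at $(t,x)$, by \eqref{eq:tail} and
Lemma~\ref{lem:b}. Thus \eqref{eq:fine} holds with
\[
 \varepsilon=C\bar\err\log^{-4}t_0+Ct_0^{-1/2-\gamma}\log^Kt_0.
\]
For large $t_0$, Lemma~\ref{lem:stability} now gives
$\err(t_0)\le\frac14\bar\err+Ct_0^{-1/2-\gamma}\log^Kt_0$. The locally bounded
function $f(t)=\err(t)t^{1/2+\gamma}\log^{-K}t$ therefore satisfies
$f(t)\le\frac34\sup_{[t/3,t]}f+C$ for large $t$. Hence $f$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
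The symbol of $V_0$ is $A\sigma^2k_\n+O(|k|^2(1+|\log|k||))$. Thus
\eqref{eq:dipole} gives \eqref{eq:outer-error} with $\gamma=0$ and
$\mathbf b=0$. By Lemma~\ref{lem:contraction}, $\err(t)\prec t^{-1/2}$.
Inserting this in \eqref{eq:boundary} for $|X|\le\log^2t$, and using
Lemma~\ref{lem:matching}(ii) otherwise, we obtain
\begin{equation}\label{eq:strip}
 W-V_0\prec t^{-\kappa-1/2}(1+|X|)^{-N}\qquad\text{for }|\xi_\n-\log^2t|\le C.
\end{equation}
For bounded $t$, this estimate holds because $W$ and $V_0$ decay rapidly on
$\{\xi_\n\ge-C\}$, by Proposition~\ref{prop:HW}(b) and Lemma~\ref{lem:packets}.

Let $\psi$ be smooth, with $\psi=0$ on $(-\infty,-\frac14]$ and $\psi=1$ on
$[0,\infty)$. Put
\[
 D=\psi(\xi_\n-\log^2t)\,(W-V_0)\qquad\text{for }t\ge2.
\]
Then $D$ is bounded, $D=0$ for $\xi_\n\le0$, and $D(2,\cdot)$ decays rapidly. The
source $g=D_t-QD$ is the sum of $-\psi\mathcal R$ and bounded multiples of values
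of $W-V_0$ in the strip \eqref{eq:strip}. By that estimate and
Lemma~\ref{lem:localization}, $g(s,y)\prec s^{-\kappa-1/2}\Omega^{-N}$.
Proposition~\ref{prop:reflection} with $\gamma=\frac12$ gives
\[
 D=V[k_\n(\mathbf b\cdot k)]+O_\prec(t^{-\kappa-1/2})\qquad\text{for }\xi_\n\ge0.
\]
This implies \eqref{eq:outer-error} with $\gamma=\frac12$. A second application of
Lemma~\ref{lem:contraction} gives $\err(t)\prec t^{-1}$.

This proves \eqref{eq:convergence} where $|Z|\le\log^5t$. Elsewhere, $u$ and
$u^\ap$ are within $C\ee^{-c\log^5t}$ of the same state $0$ or $1$, by
Proposition~\ref{prop:HW}(b), \eqref{eq:bounds} and \eqref{eq:Ubounds}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arrival}]
By Proposition~\ref{prop:HW}(b) and (d), $T=T_\theta(x)$ is finite and tends to
infinity with $|x|$. For large $|x|$, we have $u(T,x)=\theta$. Hence
Theorem~\ref{thm:main} and \eqref{eq:slope} give
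$\widetilde Z(T,x)=z_\theta(x)+O_\prec(T^{-1})$, where $z_\theta$ is bounded. Since
$\alpha_ew(e)=H(p)$, this reads
\[
 H(p)(\tau-T)+\kappa\log T-\log A(p)+\beta(p)T^{-1/2}=z_\theta(x)+O_\prec(T^{-1}).
\]
In particular, $T=\tau+O(\log\tau)$. Replacing $T$ by $\tau$ in $\log T$ and
$T^{-1/2}$ costs $O(\tau^{-1}\log\tau)$, and the formula follows.
\end{proof}

\end{document}
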